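# Matrix exponential learning at equilibria of any rank: exact step-size conditions and the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mertikopoulos, Belmega, Negrel and Sanguinetti proved that matrix exponential learning (MXL) converges almost surely to a globally stable equilibrium when the noise has bounded variance and $\sum\gamma_n^2<\infty$. We find the exact step-size condition for noise with bounded $p$-th moments, for every $p>1$. It is $\sum\gamma_n^{\min(p,2)}<\infty$ under stability alone, and $\sum\gamma_n^p<\infty$ under the usual second-order condition. Under their Hessian test, we show that the best almost sure rate that MXL can guarantee is exactly $\|X_n-X^*\|=O((\log n/n)^{1/3})$. We assume nothing about the rank of the equilibrium or about strict complementarity.

## 1. Setting and previous results

Let $\mathcal H_i$ be the space of block-diagonal Hermitian matrices with prescribed block sizes. Player $i$ chooses $X_i\in\mathcal H_i$ with $X_i\succeq0$ and $\operatorname{tr}X_i=A_i>0$. We write profiles as block-diagonal $d\times d$ matrices, forming a set $\mathcal X\subset\mathcal H=\bigoplus_i\mathcal H_i$. After a common rescaling, $\sum_iA_i=1$. We use $\langle A,B\rangle=\operatorname{tr}AB$ and the Frobenius norm.

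The payoff gradients form a Lipschitz map $V:\mathcal X\to\mathcal H$. MXL is the recursion
$$Y_{n+1}=Y_n+\gamma_n\big(V(X_n)+Z_n\big),\qquad X_n=Q(Y_n),\qquad Q(Y)_i=\frac{A_ie^{Y_i}}{\operatorname{tr}e^{Y_i}}.$$
The map $Q$ is Lipschitz. The initial score $Y_1$ and the steps $\gamma_n>0$ are deterministic, and $t_n=\sum_{k<n}\gamma_k\to\infty$.

The model of [1] has the constraint $\operatorname{tr}X_i\le A_i$. It is the special case obtained by appending a $1\times1$ slack block on which $Y$, $V$ and $Z$ vanish. If all blocks are $1\times1$, MXL is exponential weights on simplices.

Fix $X^*\in\mathcal X$ and put
$$r(X)=\|X-X^*\|,\qquad r_n=r(X_n),\qquad g(X)=\langle V(X),X^*-X\rangle .$$
We use the following conditions, where $\mu>0$ and $\mathcal F_n$ is the history before $Z_n$ is drawn.

- **(VS)** $g>0$ on $\mathcal X\setminus\{X^*\}$.
- **(SOS)** $g\ge\mu r^2$ near $X^*$.
- **(H)** $\langle V(X)-V(X^*),X^*-X\rangle\ge\mu r^2$ near $X^*$.
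- **(M$_p$)** $\mathbb E[Z_n\mid\mathcal F_n]=0$ and $\mathbb E[\|Z_n\|^p\mid\mathcal F_n]\le\sigma^p$.

(VS) is the global stability of [1], in the strict form used in the proofs there. At an equilibrium, the Hessian test of [1] implies (H), and (H) implies (SOS).

**Known convergence results.** The main theorem of [1] (Theorem 3) gives $X_n\to X^*$ a.s. under (VS), (M$_2$) and $\sum\gamma_n^2<\infty$. It does not cover the step $n^{-1/2}$ used in that paper's experiments. Theorem 4 of [1] is a local version for subexponential noise. See [2] for general regularizers and [3, 4] for local attraction in quantum games. Mirror descent for convex minimization with $1<p\le2$ is analysed in [5, 6].

The ODE method allows larger steps, such as $\sum\gamma_n^{1+p/2}<\infty$ for $p\geq2$ [7, 8]; see [9] for its use in games. However, the scores diverge when $X^*$ is singular. The usual remedy is *reciprocity*: $X\to X^*$ should force the relative entropy
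$$D=\operatorname{tr}X^*(\log X^*-\log X)$$
to vanish. Pauwels [10] showed that reciprocity holds everywhere only on polytopes. For example, if
$$Y=\begin{pmatrix}y&y^{2/3}\\y^{2/3}&0\end{pmatrix},\qquad y\to\infty,$$
then $Q(Y)\to X^*=\operatorname{diag}(1,0)$ while $D\sim y^{1/3}$. In particular, the sublevel sets of $D$ used in the local proof of [1] need not be neighbourhoods of $X^*$.

**Known rates.** Theorem 5 of [1] states $\mathbb ED=O(1/n)$ if $g\ge BD$ on the whole feasible set. This hypothesis cannot hold for $X^*\ne0$, since $g$ is bounded and $D$ is not.

The best stochastic rate we know for boundary solutions under (SOS) is due to Azizian, Iutzeler, Malick and Mertikopoulos [11]. For the optimistic entropic method on simplices, they obtain the local rate $O(n^{-1/2+\epsilon})$ for $D$, and hence for $r_n^2$. Their argument bounds $D$ by a power of $r$, which the example above rules out for matrices. Deterministic rates are in [12].

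## 2. New results

**Theorem 1 (exact step-size conditions).** Fix $p>1$ and the steps $(\gamma_n)$.

(a) MXL converges a.s. to $X^*$ for every game satisfying (VS), every $Y_1$, and every noise satisfying (M$_p$), if and only if $\sum\gamma_n^{\min(p,2)}<\infty$.

(b) The same statement for games satisfying both (VS) and (SOS) holds if and only if $\sum\gamma_n^p<\infty$.

The counterexamples are smooth concave games in the model of [1]. Sufficiency in (a) is a routine extension of the main theorem of [1], which is the case $p=2$. The substantial new claims are (b) and the necessity of square summability in (a), which holds even for bounded noise.

The next result allows arbitrary perturbations. Following Kushner and Clark [7], measure them by
$$E_n=\gamma_n+\max\Big\{\Big\|\sum_{k=n}^l\gamma_kZ_k\Big\|:\ l\ge n,\ t_{l+1}-t_{n+1}\le1\Big\}.$$

**Theorem 2 (pathwise and local convergence).** Assume (SOS). There are $\delta,C>0$, depending only on the game, such that the following hold.

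(a) If $r_n+\sup_{k\ge n}E_k\le\delta$, then $\sup_{k\ge n}r_k\le C(r_n+\sup_{k\ge n}E_k)$.

(b) If $E_n\to0$, and either (VS) holds or the hypothesis of (a) holds for some $n$, then $X_n\to X^*$.

(c) If (M$_p$) holds with $p>1$ and $r_1\le\delta/2$, then $\mathbb P(X_n\to X^*)\ge1-C'\sum\gamma_n^p$, where $C'$ depends only on the game, $p$ and $\sigma$.

**Theorem 3 (rates).** Assume (VS) and (SOS). Put $\beta=1$ if (H) holds or all blocks are $1\times1$, and $\beta=1/2$ otherwise. Let $\gamma_n\asymp n^{-a}\log^{-b}(n+1)$ with $0<a<1$ and $b\in\mathbb R$. Assume (M$_p$) with $p>2/a$. Then
$$r_n\le C\sqrt{\gamma_n\log n}+\Xi\,t_n^{-\beta}\qquad(n\ge2),$$
where $C$ is deterministic and $\Xi<\infty$ a.s. If $p>10/a$, then $\mathbb E\,\Xi^2<\infty$. Without (VS), the almost sure bound holds on the event $\{X_n\to X^*\}$.

In particular, let $\beta=1$ and $\gamma_n\asymp n^{-2/3}\log^{-1/3}(n+1)$. For $p>3$ and $p>15$, respectively,
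$$r_n=O\big((\log n/n)^{1/3}\big)\ \text{a.s.},\qquad \mathbb Er_n^2=O\big((\log n/n)^{2/3}\big).$$
On simplices, this improves the squared-distance exponent $1/2$ obtained from [11] to $2/3$. We know of no earlier stochastic last-iterate rate for MXL in games under these hypotheses that covers all singular matrix equilibria.

**Theorem 4 (optimality).** There is a single strongly concave quadratic problem on $2\times2$ matrices, with Gaussian noise, such that for every step sequence
$$\limsup_n\,(n/\log n)^{1/3}r_n>0\ \text{a.s.},\qquad\limsup_n\,n^{2/3}\,\mathbb Er_n^2>0.$$

Thus the almost sure rate is optimal for MXL, including the logarithm. The mean-square rate is optimal up to $(\log n)^{2/3}$. We do not claim that the case $\beta=1/2$ is sharp, and our constants are not dimension-free.

Below, $C$ and $c$ denote positive constants that may change from line to line.

## 3. Stability in norm

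Consider locally Lipschitz solutions of
$$\dot Y=V(X)+w(t),\qquad X=Q(Y).\tag{1}$$
All differential relations hold almost everywhere. The core of the paper is the following estimate.

**Proposition 5.** Assume (SOS). There are $\delta_0,C_0>0$ with the following property. If $0<\rho\le\delta_0$, $r(T)\le\rho$, and $\|w\|\le\rho$ on $[T,\infty)$, then $r\le C_0\rho$ on $[T,\infty)$.

No bound on $D(T)$ is assumed. The idea is that the eigenvalues of $-\log X$ act as time scales. We truncate $D$ at every scale, and we weight each truncation by the number of slower scales.

### Step 1: Basic identities

Applying (SOS) along segments from $X^*$ gives $\langle V(X^*),X-X^*\rangle\le0$ on $\mathcal X$. Hence $X_i^*$ is supported on the top eigenspace of $V_i(X^*)$. Put $S_i=\lambda_{\max}(V_i(X^*))I-V_i(X^*)$. Then $S\succeq0$, $SX^*=0$, and
$$g(X)=\langle S,X\rangle+\Gamma(X),\qquad\Gamma(X)=\langle V(X)-V(X^*),X^*-X\rangle.\tag{2}$$

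Let $K=-\log X\succeq0$. Since $\dot K_i=-\dot Y_i+A_i^{-1}\langle X_i,\dot Y_i\rangle I$, we have
$$\dot K=S+B,\qquad\|B\|\le C(r+\|w\|),\qquad\dot D=\langle\dot Y,X-X^*\rangle\le-g+r\|w\|.\tag{3}$$

### Step 2: Truncated entropies

Write $X=\sum_jx_ju_ju_j^\dagger$ and $X^*=\sum_l\pi_lv_lv_l^\dagger$ in orthonormal eigenbases. Put
$$k_j=-\log x_j,\qquad c_{lj}=|v_l^\dagger u_j|^2,\qquad q_j=u_j^\dagger X^*u_j=\sum_lc_{lj}\pi_l.$$
The matrix $(c_{lj})$ is doubly stochastic. As in the Nussbaum–Szkoła construction [13], this gives
$$r^2=\sum_{l,j}c_{lj}(\pi_l-x_j)^2,\qquad D=\sum_{l,j}c_{lj}\Big(\pi_l\log\frac{\pi_l}{x_j}-\pi_l+x_j\Big).$$

Let $\alpha$ be the least positive eigenvalue of $X^*$, and put $\lambda_0=2+2\log(1/\alpha)$. Suppose that $r\le e^{-\lambda_0}$, so that $r<\alpha/4$. By Weyl's inequality, each index $j$ is of one of two types:

- *large*: $x_j\ge3\alpha/4$, so $k_j<\lambda_0$;
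- *small*: $x_j\le r$, so $k_j\ge\lambda_0$.

Let $P$ and $\Pi=I-P$ be the spectral projections of $X$ for the large and small indices. Put $m=\operatorname{tr}\Pi X$ and $\tau=\operatorname{tr}\Pi X^*$. Let $\Delta$ be the part of the sum for $D$ with $j$ large. Then
$$D=\Delta+m+\sum_{j\text{ small}}\ \sum_{l:\pi_l>0}c_{lj}\pi_l(k_j+\log\pi_l-1).\tag{4}$$
Moreover,
$$r^2\asymp\Delta+\tau+m^2,\qquad\|S^{1/2}P\|\le Cr.\tag{5}$$
Indeed, for large $j$ the summands of $D$ and $r^2$ are comparable. For small $j$ we have $(\pi_l-x_j)^2\asymp\pi_l+x_j^2$, because $\pi_l=0$ or $\pi_l\ge\alpha$. The second estimate follows from $x_jS^{1/2}u_j=S^{1/2}(X-X^*)u_j$.

Fix a smooth $f$ with $f(u)=u$ for $u\le1$, $0\le f'\le1$, and $f\le2$. For $\lambda\ge\lambda_0$ define
$$\phi_\lambda(k)=k-\lambda f(k/\lambda),\qquad G_\lambda=D-m-\langle X^*,\phi_\lambda(K)\rangle,\qquad\theta_\lambda^2=\sum_{k_j>\lambda}q_j.$$
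Passing from $D$ to $G_\lambda$ deletes $m$ in (4) and replaces $k_j$ by a number in $[\min(k_j,\lambda),2\lambda]$. Since $-\lambda_0/2\le\log\pi_l-1\le0$ for $\pi_l>0$,
$$\Delta+\tfrac12\sum_{j\text{ small}}q_j\min(k_j,\lambda)\le G_\lambda\le C\lambda r^2.\tag{6}$$

### Step 3: Dissipation

Suppose that $r$ is sufficiently small and $\|w\|\le\rho$. We show that, uniformly in $\lambda\ge\lambda_0$,
$$\dot G_\lambda+\dot m\le-\tfrac\mu2r^2+C(\rho^2+\theta_\lambda^2),\tag{7}$$
$$\dot G_\lambda\le-\tfrac\mu2r^2+C(\rho^2+\theta_\lambda^2+m^2).\tag{8}$$

In the basis $(u_j)$, the Daleckii–Krein formula [14, Theorem V.3.3] reads
$$\frac d{dt}\langle X^*,\phi_\lambda(K)\rangle=\sum_{i,j}\frac{\phi_\lambda(k_i)-\phi_\lambda(k_j)}{k_i-k_j}\,X^*_{ji}\,(S_{ij}+B_{ij}),$$
where the quotient means $\phi_\lambda'(k_i)$ if $k_i=k_j$. The quotients lie in $[0,1]$ and vanish if $k_i,k_j\le\lambda$. By symmetry it suffices to bound the terms with $k_j>\lambda$. For those, positivity of $X^*$ gives $|X^*_{ji}|\le\sqrt{q_i}\,\theta_\lambda$.

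By (5), $\sqrt{q_i}\le Cr$ for small $i$, and $|S_{ij}|\le Cr$ for large $i$. Thus the sum is $O((r+\rho)\theta_\lambda)$. Now (3), (SOS) and Young's inequality give (7).

The gap between small and large eigenvalues makes $m$ a smooth function of $K$, and
$$\dot m=-\langle\Pi X,\dot K\rangle=-\langle S,\Pi X\rangle+O((r+\rho)m).$$
Define $\tilde X\in\mathcal X$ by $\tilde X_i=(PX)_i+A_i^{-1}\operatorname{tr}((\Pi X)_i)\,X_i^*$. Then $\|\tilde X-X\|\le Cm\le Cr$, so $|\Gamma(\tilde X)-\Gamma(X)|\le Crm$. Also $\langle S,\tilde X\rangle=\langle S,PX\rangle$. By (2) and (SOS),
$$g(X)-\langle S,\Pi X\rangle\ge g(\tilde X)-Crm\ge\mu r^2-Crm.$$
Therefore $\dot G_\lambda\le-\mu r^2+\rho r+C(r+\rho)(\theta_\lambda+m)$, which gives (8).

### Step 4: Combining the scales

Work on a compact interval $[T,T']$ on which $r+\rho\le\delta_1$, with $r(T)\le\rho$.

**Claim.** Let $\Lambda\ge\lambda_0$. Suppose that Lipschitz functions $H_\lambda(t)$, $\lambda\ge\Lambda$, satisfy
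$$G_\lambda\le H_\lambda\le C_1\lambda(r^2+\rho^2),\qquad\dot H_\lambda\le-\tfrac\mu2r^2+C_1(\rho^2+\theta_\lambda^2).$$
If $\delta_1$ is small enough, then $H_\lambda\le C_2\lambda\rho^2$. Both $C_2$ and the threshold for $\delta_1$ depend only on $C_1$ and the game.

*Proof.* Put $N_\lambda=\operatorname{tr}K(K+\lambda I)^{-1}\in[0,d]$. Since $S\succeq0$,
$$\dot N_\lambda=\lambda\langle(K+\lambda I)^{-2},S+B\rangle\ge-C\delta_1/\lambda.$$
For a constant $J>0$ chosen below, define
$$U_\lambda=e^{-JN_\lambda}H_\lambda/\lambda,\qquad\bar U=\sup\{U_\lambda(t):\lambda\ge\Lambda,\ t\in[T,T']\}<\infty.$$

Suppose that $k_j>\lambda$. Replacing $\lambda$ by $2k_j$ lowers the term $k_j/(k_j+\lambda)$ from above $1/2$ to $1/3$, and raises no other term of $N_\lambda$. Thus $N_{2k_j}\le N_\lambda-1/6$. By (6),
$$q_j\le2H_{2k_j}/k_j\le4e^{JN_\lambda-J/6}\,\bar U.$$
With $c_1=\mu/(2C_1)$, it follows that
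$$\lambda\dot U_\lambda\le-(c_1-CJ\delta_1)U_\lambda+(C_1+\mu)\rho^2+4dC_1e^{-J/6}\bar U.$$

Choose $J$ with $4dC_1e^{-J/6}\le c_1/4$, and then $\delta_1$ with $CJ\delta_1\le c_1/2$. Since $U_\lambda(T)\le2C_1\rho^2$, Gronwall's inequality gives
$$U_\lambda\le\max\{2C_1\rho^2,\ 2(C_1+\mu)\rho^2/c_1+\bar U/2\}.$$
Taking the supremum yields $\bar U\le C\rho^2$. Finally, $H_\lambda\le e^{Jd}\lambda\bar U$. ∎

We apply the claim twice.

First take $H_\lambda=G_\lambda+m$ and $\Lambda=1/\rho$, which exceeds $\lambda_0$ for small $\delta_1$. The hypotheses follow from (6), (7) and $m\le Cr\le C\lambda\rho r$. At $\lambda=1/\rho$ the conclusion gives $m\le C\rho$.

Next take $H_\lambda=G_\lambda$ and $\Lambda=\lambda_0$. The hypotheses now follow from (6) and (8). At $\lambda=\lambda_0$ the conclusion gives $\Delta+\tau\le C\rho^2$.

By (5), $r\le C_0\rho$ on $[T,T']$, with $C_0$ independent of $T'$ and $\rho$. Choose $\delta_0$ with $(C_0+2)\delta_0<\delta_1$. By continuity, $r+\rho$ never reaches $\delta_1$. This proves Proposition 5. ∎

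## 4. Convergence

**Lemma 6.** Every MXL sequence admits a solution of (1) such that $\|Y(t)-Y_n\|+\|w(t)\|\le CE_n$ on $[t_n,t_{n+1})$.

*Proof.* On $[t_n,t_{n+1})$ put $\bar V(t)=V(X_n)$ and $M(t)=\sum_{k<n}\gamma_kZ_k$. Define
$$Y(t)=Y_1+\int_0^t\bar V(u)\,du+\int_t^{t+1}M(u)\,du.$$
For $t\in[t_n,t_{n+1})$ and $u\in[t,t+1]$, we have $\|M(u)-M(t)\|\le E_n$. Hence $\|Y(t)-Y_n\|\le CE_n$. Also $\dot Y=V(X_n)+M(t+1)-M(t)$, and $V\circ Q$ is Lipschitz. ∎

**Lemma 7.** Assume (M$_p$) with $p>1$.

(i) For $\epsilon>0$, we have $\mathbb P(\sup_{k\ge n}E_k>\epsilon)\le C\sum_{k\ge n}\gamma_k^p$, where $C=C(\epsilon,p,\sigma,d)$.

(ii) For steps and $p$ as in Theorem 3, there is a random index $n_0\geq2$ such that $E_n\le C\sqrt{\gamma_n\log n}$ for all $n\ge n_0$, and $\mathbb P(n_0>n)\le n^{1-ap/2+o(1)}$.

*Proof.* In (i) we may take $n=1$. We may also assume that all steps are smaller than a chosen constant, since otherwise the bound is trivial. For $p\le2$, Burkholder's inequality gives
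$$\mathbb E\sup_l\Big\|\sum_{k\le l}\gamma_kZ_k\Big\|^p\le C\sum_k\gamma_k^p,$$
which proves (i).

Let $p>2$. Put $I_j=\{k:j<t_{k+1}\le j+1\}$ and $\bar\gamma_j=\max_{I_j}\gamma_k$. Let $W_j$ be the largest norm of an initial partial sum of $(\gamma_kZ_k)_{k\in I_j}$. For $n\in I_j$,
$$E_n\le\gamma_n+2W_j+W_{j+1}.$$
If $\bar\gamma_j\le1$, then $\sum_{I_j}\gamma_k^2\le2\bar\gamma_j$.

We use Freedman's inequality [15, Theorem 1.6]. A real martingale started at zero, with increments bounded by $L$ and total conditional variance at most $v$, ever exceeds $uL$ with probability at most $(ev/(uL^2))^u$.

Discard the terms with $\gamma_k\|Z_k\|>h$. Each truncated term has conditional mean of norm at most $\sigma^2\gamma_k^2/h$. Centre these terms and apply Freedman's inequality to each coordinate with $L=2h$. This gives
$$\mathbb P\Big(W_j>2duh+\frac{2\sigma^2\bar\gamma_j}h\Big)\le\frac{\sigma^p}{h^p}\sum_{I_j}\gamma_k^p+2d^2\Big(\frac{e\sigma^2\bar\gamma_j}{2uh^2}\Big)^u.$$
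For (i), take $u=p$ and a small constant $h$, and sum over $j$.

For (ii), let $n_j=\min I_j$ for large $j$. Then $n_{j+1}/n_j\to1$, because $n\gamma_n\to\infty$. Take $h=(\bar\gamma_j/\log n_j)^{1/2}$, and let $u$ be a large multiple of $\log n_j$. Then $W_j\le C\sqrt{\bar\gamma_j\log n_j}$ outside an event of probability at most $C\sum_{I_j}(\gamma_k\log k)^{p/2}$. Summing the tails proves (ii). ∎

**Proof of Theorem 2.** Part (a) follows from Lemma 6 and Proposition 5.

In (b), the path of Lemma 6 has $w\to0$. It eventually stays in a compact set on which $g>0$ away from $X^*$. This set is $\mathcal X$ under (VS), and otherwise a small ball on which (SOS) holds. By (3),
$$0\le D(t)\le D(T)-\int_T^tg+o(t).$$
Hence $\liminf r(t)=0$. Proposition 5 gives $r(t)\to0$, and so $r_n\to0$.

Part (c) follows from (b) and Lemma 7(i). ∎

**Sufficiency in Theorem 1.** Part (b) follows from Theorem 2(b) and Lemma 7(i).

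For (a) we may assume $p\le2$. As a function of $Y$, $D$ has gradient $Q(Y)-X^*$. This gradient is bounded and Lipschitz, hence $(p-1)$-Hölder. Therefore
$$\mathbb ED_{n+1}\le\mathbb ED_n-\gamma_n\mathbb Eg(X_n)+C\gamma_n^p,$$
and $\sum\gamma_ng(X_n)<\infty$ a.s.

Also $E_n\to0$ a.s., and $\|X_l-X_n\|\le C(t_l-t_n+E_n)$ when $0\le t_l-t_n\le1$. Fix a small $\epsilon>0$. If $r_n\ge2\epsilon$ for a large $n$, then $r_l\ge\epsilon$ whenever $0\le t_l-t_n\le c\epsilon$. By (VS), the tail $\sum_{l\ge n}\gamma_lg(X_l)$ is then at least a fixed positive constant. This can happen only finitely often. ∎

## 5. Necessity in Theorem 1

### The case $\sum\gamma_n^p=\infty$

Take one player with $x=e^y/(1+e^y)$ and payoff $-\frac12(x-\frac12)^2$. Both (VS) and (SOS) hold. Let the $Z_n$ be independent and symmetric, with $|Z_n|=\max(1,1/\gamma_n)$ with probability $\min(1,\gamma_n^p)$, and $Z_n=0$ otherwise. Then $\mathbb E|Z_n|^p=1$.

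By Borel–Cantelli, $|y_{n+1}-y_n|\ge1/2$ infinitely often. So $x_n\not\to1/2$ a.s.

### The case $\gamma_n\to0$ and $\sum\gamma_n^2=\infty$

This covers the rest of (a). We construct a game satisfying (VS), with bounded martingale noise, for which $\mathbb P(X_n\to X^*)=0$.

**The field.** Work with $2\times2$ matrices $X=e^Y/(1+\operatorname{tr}e^Y)$ and $X^*=\operatorname{diag}(1,0)$. Put
$$\ell=1-X_{11},\qquad\omega=\operatorname{Re}X_{12},\qquad s_n=\sum_{k<n}\gamma_k^2,\qquad\Theta(R)=\max\{t_n:s_n\le2R^2\}.$$
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Choose a smooth nondecreasing $\psi\geq0$, positive exactly on $(0,\infty)$, with
$$2\psi(R^{-1/3})(1+\Theta(R))\le1\qquad(R\ge1).\tag{9}$$
For example, $\psi(\ell)=\sum_kc_k\chi(k\ell-1)$ works if $c_k>0$ decreases fast enough. Define $v(X^*)=0$ and otherwise
$$v(X)=\psi(\ell)\left[\begin{pmatrix}\ell&0\\0&0\end{pmatrix}-\chi(\omega/\ell)\begin{pmatrix}2\omega&\ell\\\ell&0\end{pmatrix}\right].$$
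This field is smooth, because $\psi$ vanishes to infinite order at zero. It satisfies (VS), because
$$g_v(X):=\langle v(X),X^*-X\rangle=\psi(\ell)\ell^2.$$

**The drift.** Start from $Y_1=0$. The scores will have the real form $Y=\begin{pmatrix}y&z\\z&0\end{pmatrix}$, and then $\omega$ has the sign of $z$. The drift of $z$ is always nonpositive. If $z\le0$, the drift of $z$ is zero and that of $y$ is nonnegative.

Put $\vartheta=z/y$. Diagonalizing $Y$ shows that $X\to X^*$ if and only if $y\to\infty$ and $\vartheta\to0$. In that limit,
$$\omega=(1+o(1))\vartheta+O(e^{-y}),\qquad\ell=(1+o(1))\vartheta^2+O(e^{-y}).\tag{10}$$
For large $y_0$, let
$$\mathcal U=\{y\ge y_0,\ |z|\le y/y_0\},\qquad\mathcal R=\mathcal U\cap\{z\ge y^{2/3}\}.$$
On $\mathcal R$ we have $\chi(\omega/\ell)=1$. Put $h=\gamma_n\psi(\ell)\vartheta/y$. A noiseless step from $\mathcal R$ multiplies $y$ by $1-(2+o(1))h$ and $z$ by $1-(1+o(1))h$, uniformly as $y_0\to\infty$.

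Such a step therefore decreases $y$ and increases $z/y^{2/3}$. So a noiseless orbit can leave $\mathcal R$ only by leaving $\mathcal U$.

**The noise.** To *shake* a coordinate means to add $\gamma_n\xi_n$ to it at each step, where the $\xi_n$ are independent fair signs. Fix a large $R_0$ and repeat four phases.

1. Shake $z$ until $z\le0$.
2. Shake $y$ until $y_n\ge\max(\sqrt{s_n},z^2,R_0)$. Call the final value $R$.
3. Shake $z$ until $s_n$ has increased by at least $R^{3/2}$.
4. Use no noise for as long as $(y,z)\in\mathcal R$.

This defines a bounded martingale difference noise. By the law of the iterated logarithm, $s_n^{-1/2}\sum_{k<n}\gamma_k\xi_k$ has upper limit $+\infty$ and lower limit $-\infty$. Given the signs of the drifts, phases 1 and 2 end a.s.

Phase 3 starts with $y=R$ and $|z|\le\sqrt R$, and it ends with $s_n\le2R^2$. Consider the event that its accumulated noise ends above $R^{3/4}$ and never exceeds $4R^{3/4}$ in modulus. For large $R_0$, the Berry–Esseen theorem and Kolmogorov's maximal inequality give this event conditional probability at least $0.15-0.07>0$.

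On this event, induction shows that $|y-R|\le1$ and $|z|\le5R^{3/4}$ throughout the phase. Indeed, while these bounds hold, (10) gives $\ell\le R^{-1/3}$. Then (9) bounds the total drift of each coordinate by $1$. The phase ends with $z\ge R^{3/4}-\sqrt R-1\ge y^{2/3}$, hence in $\mathcal R$.

If some phase 4 lasts forever, then $y_n$ is eventually decreasing. Otherwise, by the conditional Borel–Cantelli lemma, infinitely many phases 4 start in $\mathcal R$, and each of these ends outside $\mathcal U$. In both cases $X_n\not\to X^*$.

**A concave game.** Let $L$ be a Lipschitz constant of $v$. Give two players the payoffs
$$u_i=\langle v(X_{3-i}),X_i\rangle-\tfrac L2\|X_1-X_2\|^2.$$
These are smooth and individually concave. Relative to $(X^*,X^*)$,
$$g=g_v(X_1)+g_v(X_2)+\langle v(X_1)-v(X_2),X_1-X_2\rangle+L\|X_1-X_2\|^2\ge g_v(X_1)+g_v(X_2).$$
So (VS) holds. With equal initial scores and equal noise, both players follow the process above. This completes the proof of Theorem 1. ∎

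## 6. Rates

**Proposition 8.** Assume (SOS), and define $\beta$ as in Theorem 3. Let $T\ge1$. Let $\eta$ be continuous and nonincreasing on $[T,\infty)$, with $\eta(T)=1$, $\eta\to0$, and $t^\beta\eta(t)$ nondecreasing. Suppose that a solution of (1) satisfies
$$\|Y(T)\|\le c_0T,\qquad\|w\|\le c_0\eta,\qquad r^2\le c_0g\qquad\text{on }[T,\infty).$$
Then $r\le C\eta$ on $[T,\infty)$, where $C$ depends only on the game and $c_0$.

*Proof.* **A crude bound.** Since $t\eta(t)$ is nondecreasing, we have $T\le t\eta(t)$. Also $\eta(u)\le\min(1,t\eta(t)/u)\le\sqrt{t\eta(t)/u}$ for $T\le u\le t$. Hence
$$T+\int_T^t\eta\le3t\sqrt{\eta(t)}.$$
We have $D(T)+\|K(T)\|\le CT$. Integrating (3) and using Cauchy–Schwarz gives
$$D(t)+\int_T^tr^2\le Ct\,\eta(t)^{1/2},\qquad\|K(t)-tS\|\le Ct\,\eta(t)^{1/4}.$$

If $\eta(t)$ is small, then $t\ge2T$ and some $u\in[t/2,t]$ has $r(u)\le C\eta(t)^{1/4}$. Since $\eta(u)\le2\eta(t)$, Proposition 5 gives $r(t)\le C\eta(t)^{1/4}$.

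Thus, for any $\epsilon>0$, there is $\eta_0\in(0,1)$, depending only on $\epsilon$, $c_0$ and the game, with the following property. If $\eta(T_1)=\eta_0$, then
$$r\le\epsilon,\qquad\|K-tS\|\le\epsilon t,\qquad D\le t\qquad(t\ge T_1).\tag{11}$$

**A bound on $D$.** Take $\epsilon$ small and $t\ge T_1$. Put $s=\langle S,PX\rangle$. By (5), $\|PSP\|\le Cr^2$, so $0\le s\le Cr^2$. Since $SX^*=X^*S=0$,
$$\langle S,\Pi X^*\Pi\rangle=\langle PSP,X^*\rangle\le s+Cr^3.$$
By (4), (5) and (11),
$$D\le\Delta+m+\langle K,\Pi X^*\Pi\rangle\le ts+C\epsilon tr^2+Cr.\tag{12}$$
The constant in (12) does not depend on $\epsilon$.

Put $\kappa=2\beta-1$. In every case, $g\ge\kappa s+\mu r^2$:

- For $\kappa=0$, this is (SOS).
- Under (H), it follows from (2).
- For diagonal matrices, $P$ is the support projection of $X^*$, so $s=0$.

Since $s\le Cr^2$, there is $c\in(0,1)$ with $g\ge(\kappa+c)s+\frac34\mu r^2$. Fix $\epsilon$ small enough that (12) gives
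$$g\ge(\kappa+c)D/t+\tfrac\mu2r^2-Cr/t.$$
Using (3), $1/t\le\eta$ and Young's inequality, we obtain
$$\dot D\le-(\kappa+c)D/t+C\eta^2.$$
Now integrate. Since $u^{2\beta}\eta(u)^2$ is nondecreasing,
$$t^{\kappa+c}D(t)\le T_1^{2\beta+c}+C\int_{T_1}^tu^{c-1}u^{2\beta}\eta(u)^2\,du\le Ct^{2\beta+c}\eta(t)^2.$$
Thus $D(t)\le Ct\,\eta(t)^2$.

**Conclusion.** Suppose that $\eta(t)$ is below a sufficiently small constant. Then $t\ge2T_1$. Integrating $\dot D\le-\frac\mu2r^2+C\eta^2$ over $[t/2,t]$ gives a time $u$ in this interval with $r(u)\le C\eta(t)$. Proposition 5 then gives $r(t)\le C\eta(t)$. For the remaining $t$ the bound is trivial, because $r\le2$. ∎

**Proof of Theorem 3.** We have $t_n\asymp n\gamma_n$. For large $n$ and $t\in[t_n,t_{n+1}]$, it follows that
$$\sqrt{\gamma_n\log n}\asymp\zeta(t):=t^{-a/(2-2a)}(\log t)^{b'}$$
for some $b'\in\mathbb R$. Choose a deterministic $T_*\ge2$ beyond which this comparison holds, $\zeta\le1$ is decreasing, and $t^\beta\zeta(t)$ is monotone.

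Take the path of Lemma 6 and the index $n_0$ of Lemma 7(ii), which is finite a.s. Put
$$T=T_*+t_{n_0}+\|Y(t_{n_0})\|,\qquad\eta(t)=\max\{\zeta(t),(T/t)^\beta\}.$$
Then $\eta$ satisfies the hypotheses of Proposition 8, and $\|w\|\le C\eta$ after time $T$. After $t_{n_0}$, the speed $\|\dot Y\|$ is bounded by a deterministic constant, so $\|Y(T)\|\le CT$. Finally, (VS), (SOS) and compactness give $r^2\le Cg$ on $\mathcal X$.

Proposition 8 and Lemma 6 yield
$$r_n\le C\sqrt{\gamma_n\log n}+C(T/t_n)^\beta$$
for $t_n\ge T$. For $0<t_n<T$ this is trivial. So we may take $\Xi=CT$.

For the moment bound, note that $T\le C+C\sum_k(1+\|Z_k\|)\mathbf 1_{k<n_0}$. If $p>10/a$, the Minkowski and Cauchy–Schwarz inequalities give
$$\|T\|_{L^2}\le C+C\sum_k\mathbb P(n_0>k)^{1/4}<\infty.$$

Without (VS), on the event $\{X_n\to X^*\}$, increase $T$ until the path stays in the region where (SOS) holds. The same almost sure argument applies. ∎

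## 7. Proof of Theorem 4

In the model of [1], take one player with $A=1$ and
$$u(X)=-\tfrac12\|X-X^*\|^2,\qquad X^*=\operatorname{diag}(\tfrac12,0).$$
Conditions (VS), (SOS) and (H) all hold. Let $Y_1=0$ and $Z_n=\operatorname{diag}(\xi_n,0)$, with independent standard Gaussians $\xi_n$.

Then $Y_n=\operatorname{diag}(y_n,z_n)$ and $e^{Y_n}=X_n/(1-\operatorname{tr}X_n)$. Hence
$$|y_n|+e^{z_n}\le Cr_n\qquad\text{whenever }r_n\le1/8.\tag{13}$$
If $\gamma_n\not\to0$, the increments of $y_n$ fail to vanish, both almost surely and in probability. Both claims then follow from (13). So assume $\gamma_n\to0$.

**Small steps are slow at the boundary.** This effect is also described in [12]. Since $(X_n)_{22}\le e^{z_n}$,
$$e^{-z_{n+1}}=e^{-z_n}e^{\gamma_n(X_n)_{22}}\le e^{-z_n}+C\gamma_n.$$
By (13),
$$r_n\ge c/(1+t_n).\tag{14}$$

**Large steps are noisy.** Call $[k,l)$ a *block* if $1\le t_l-t_k\le2$. The variable
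$$W=\sum_{j=k}^{l-1}\gamma_j\xi_j=y_l-y_k+\sum_{j=k}^{l-1}\gamma_j\big((X_j)_{11}-\tfrac12\big)$$
is a centred Gaussian. By Cauchy–Schwarz, its variance is at least $1/(l-k)$. By (13),
$$\min(|W|,1)\le C\Big(r_k+r_l+\sum_{j=k}^{l-1}\gamma_jr_j\Big).\tag{15}$$

**Combining the two.** Let $\nu_n=(n/\log n)^{1/3}$ for the almost sure claim, and $\nu_n=n^{1/3}$ for the mean-square claim. If $t_{2n}-t_n\le\nu_n$ for all large $n$, dyadic summation gives $t_n=O(\nu_n)$. Then (14) proves the claim.

Otherwise, for infinitely many $n$, the interval $[n,2n)$ contains at least $\nu_n/3$ disjoint blocks. At least half of them have length at most $6n/\nu_n$. These give at least $\nu_n/6$ independent Gaussians $W$, each of variance at least $\nu_n/(6n)$.

For $\nu_n=n^{1/3}$, take expectations in (15) for one such block. This gives $\max_{n\le j\le2n}\mathbb Er_j\ge cn^{-1/3}$, and Jensen's inequality proves the mean-square claim.

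For $\nu_n=(n/\log n)^{1/3}$, the largest $|W|$ exceeds $c\sqrt{\nu_n\log n/n}=c/\nu_n$ with probability tending to one along these $n$. Hence this occurs infinitely often a.s. By (15), $\max_{n\le j\le2n}r_j\ge c/\nu_n$ infinitely often, which proves the almost sure claim. ∎
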